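\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the Bragg glass exponent of the hierarchical random field chain with continuous spins and large interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the first order of the $\eps$-expansion predicted by the functional renormalization group for the vortex-free random field XY model, on Dyson's hierarchical chain with couplings of order $J\ell^{-(3+\eps)/2}$ at distance $\ell$. For every fixed large $J$, the averaged spin correlation is bounded above and below by powers of $1/\ell$ whose exponents are $\frac{\pi^2}{9}\eps(1+o(1))$ as $\eps\downarrow0$. The coefficient $\pi^2/9$ does not depend on the interaction, the temperature or the disorder law. We also identify the renormalized force correlator, and we construct a non-Gaussian zero-temperature fixed point of the block spin map.
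\\[.3cm]\textbf{AMS subject classifications (2010 MSC):} 82B44, 82B28, 60K35, 35K65
\\[.3cm]\textbf{Keywords:} random field, Bragg glass, functional renormalization group, hierarchical model, Burgers equation
\end{abstract}

\section{Introduction}

Let $\bbT=\bbR/2\pi\mathbb Z$. For a function $f$ on $\bbT$, we write $[f]$ for its mean value and $\hat f(k)$ for its Fourier coefficients. A random function on $\bbT$ is \emph{stationary} if its law is translation invariant. The disorder is a sequence $(U_x)_{x\ge1}$ of independent copies of a stationary Lipschitz function $U$ such that
\begin{equation}
\bbE|U(0)|<\infty,\qquad \bbE[|U'|^6]<\infty,\qquad \bbE|\hat U(1)|^2>0 .
\end{equation}
The main example is the random field $U(u)=h\cdot(\cos u,\sin u)$, where $h$ is a non-zero isotropic random vector of $\bbR^2$ with a sixth moment.

A \emph{block of level $n$} is an interval $\{j2^n+1,\dots,(j+1)2^n\}$, and $\Lambda_n$ is the first such block. The size of the smallest block containing $x$ and $y$ is denoted by $\ell(x,y)$. For $u\in\bbR^{\Lambda_N}$, the average of $u$ on a block $B$ is denoted by $u_B$. Given $\eps\in(0,\frac14]$ and $J>0$, we set $\kappa_n=J2^{-(1+\eps)n/2}$. The Hamiltonian with boundary value $w\in\bbR$ is
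\begin{equation}\label{eq:H}
\begin{aligned}
H_{N,w}(u)={}&\frac12\sum_{n=1}^N(\kappa_n-\kappa_{n+1})\sum_{B\text{ of level }n}\ \sum_{x\in B}(u_x-u_B)^2\\
&+\frac{\kappa_{N+1}}2\sum_{x\in\Lambda_N}(u_x-w)^2-\sum_{x\in\Lambda_N}U_x(u_x).
\end{aligned}
\end{equation}
We write $\la\cdot\ra_{N,w}$ for the Gibbs measure at temperature $T\in(0,1]$. The spins are the unit complex numbers $e^{iu_x}$. Since the phases $u_x$ are real, the model is \emph{vortex-free}.

This is Dyson's hierarchical interaction \cite{Dy}: the coupling between $x$ and $y$ is of order $J\ell(x,y)^{-(3+\eps)/2}$. Twisting the phase over a length $L$ costs an energy of order $JL^{(1-\eps)/2}$, while the field offers $L^{1/2}$. Thus $\eps=0$ is the Imry--Ma threshold, and $\eps$ plays the role of $4-d$ for the nearest-neighbour model on $\mathbb Z^d$. For $\eps>0$ the disorder wins on large scales, however large $J$ is. Our goal is to describe the resulting phase, and in particular to show that
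\begin{equation}
\bbE\la\cos(u_x-u_y)\ra=\ell(x,y)^{-\frac{\pi^2}9\eps(1+o(1))} .
\end{equation}

The proof follows the force exerted by the disorder on a block. Its covariance is
\begin{equation}\label{eq:Delta}
\Delta_N(w):=2^N\kappa_{N+1}^2\,\mathrm{Cov}\big(\la u_{\Lambda_N}\ra_{N,0}\,,\,\la u_{\Lambda_N}\ra_{N,w}\big).
\end{equation}
We compare it with the $2\pi$-periodic function
\begin{equation}
\Delta_\star(w):=\frac{(w-\pi)^2}6-\frac{\pi^2}{18}=\sum_{k\ne0}\frac{\cos kw}{3k^2},\qquad w\in[0,2\pi],
\end{equation}
which has a cusp at $0$, with $\Delta_\star(0)=\pi^2/9$. There exist $\eps_0>0$, $J_0<\infty$ and a function $\omega$ with $\lim_{\eps\downarrow0}\omega(\eps)=0$, all depending only on the law of $U$, for which the following three theorems hold.

\begin{theo}[Algebraic decay of correlations]\label{th:1}
Let $\eps\in(0,\eps_0]$ and $J\ge J_0$. There exists $\ell_0$ such that, for all $T\in(0,1]$, all $N$ and $w$, and all $x,y\in\Lambda_N$ with $\ell:=\ell(x,y)\ge\ell_0$,
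\begin{equation}\label{eq:th1a}
\ell^{-(\frac{\pi^2}9+\omega(\eps))\eps}\le\bbE\la\cos(u_x-u_y)\ra_{N,w}\le\ell^{-(\frac{\pi^2}9-\omega(\eps))\eps}
\end{equation}
and
\begin{equation}\label{eq:th1b}
\Big|\bbE\la(u_x-u_y)^2\ra_{N,w}-\frac{2\pi^2}9\eps\log\ell\Big|\le\omega(\eps)\,\eps\log\ell .
\end{equation}
\end{theo}

\begin{theo}[Renormalized force correlator]\label{th:2}
Let $\eps\in(0,\eps_0]$ and $J\ge J_0$, and set $s_N=J^{-2}\sum_{n=1}^N2^{\eps n}$. For all sufficiently large $N$, uniformly in $T\in(0,1]$,
\begin{equation}
\|s_N\Delta_N-\Delta_\star\|_\infty\le\omega(\eps).
\end{equation}
\end{theo}

At zero temperature, the block spin map takes the following form (see Section~\ref{sec:2}). Let $\mathcal K$ be the compact set of all $f\in L^2(\bbT)$ with $[f]=0$ and $f'\ge-1$. If $\mu$ is a law on $\mathcal K$, take $f^{(1)},f^{(2)}$ independent with law $\mu$. Then $\mathcal R_\eps\mu$ is the law at time $1$ of the entropy solution of $\partial_tf=ff'$ started from $2^{(\eps-1)/2}(f^{(1)}+f^{(2)})$. We set
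\[
\Delta_\mu(w)=\int[f\,f(\cdot+w)]\,\mu(df),\qquad b_\eps=(1-2^{-\eps})\big(2^{(1+\eps)/2}-1\big)^2 .
\]

\begin{theo}[Zero-temperature fixed point]\label{th:3}
For $\eps\in(0,\eps_0]$, the map $\mathcal R_\eps$ has a stationary fixed point $\mu$ with $\|b_\eps^{-1}\Delta_\mu-\Delta_\star\|_\infty\le\omega(\eps)$.
\end{theo}

In Theorems~\ref{th:1} and~\ref{th:2}, the parameters $\eps$ and $J$ stay fixed while the scale goes to infinity. The results are specific to the hierarchical vortex-free model. We do not obtain a rate for $\omega$, nor uniqueness of the fixed point.

\bigskip

We now place these results in the literature. Our starting point is \cite{Co24}, where the free energy of the random field Ising chain is shown to be equivalent to $\vartheta^2/2J$ as $J\to\infty$, with $\vartheta^2$ the variance of the field; see \cite{CGGH,Co25} for refinements. The argument there is a coarse-graining followed by the central limit theorem, so that the disorder is remembered only through its variance. We apply the same strategy to continuous spins. A block is now described by a random \emph{function} of the phase, and its whole covariance function changes with the scale. In the end even the variance of the field is forgotten.

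For continuous spins, perturbation theory \cite{La} predicts that the variance in \eqref{eq:th1b} grows like $\ell^\eps$. Logarithmic growth was predicted instead in \cite{Na,Ko,GL}, and the phase was named the Bragg glass in \cite{GL}. The replica variational method gives the value $\eps$ for the exponent in \eqref{eq:th1a}. The functional renormalization group of D.~S.~Fisher \cite{Fi}, applied by Giamarchi and Le Doussal \cite{GL}, gives $\pi^2\eps/9$ and the function $\Delta_\star$. Theorem~\ref{th:1} confirms the latter value and excludes the former. The observable \eqref{eq:Delta}, and the link between its renormalization and the Burgers equation, come from \cite{BBM,LD}.

On the mathematical side, the absence of long range order for random field models with continuous symmetry in $d\le4$ is proved in \cite{AW} and quantified in \cite{DHP}. Bounds on the roughness of elastic surfaces in random media are obtained in \cite{DEHP}, where the logarithmic law for periodic disorder is recorded as a prediction. Without disorder, the $\eps$-expansion of hierarchical models goes back to \cite{BS,CE}. To our knowledge, no rigorous $\eps$-expansion has been published for the Bragg glass. The difficulty is that the limiting covariance is not smooth, so that the renormalization map cannot be expanded in powers of the force. We replace this expansion by an exact identity for the Burgers equation, which is a relative of the K\'arm\'an--Howarth identities in \cite{GP,GJO}. The limiting equation is then studied with the estimate of Aronson and B\'enilan \cite{AB}.

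\section{Reduction of the chain to an iteration of the Burgers equation}\label{sec:2}

\subsection{Integration of one level}

Let $P_n$ be the projection which replaces $u$ by its averages on the blocks of level $n$. The quadratic form in \eqref{eq:H} is that of the operator
\[
\mathcal L=\sum_{n=1}^N\kappa_n(P_{n-1}-P_n)+\kappa_{N+1}P_N .
\]
With $a_0=0$ and $a_n=1/\kappa_n$ for $n\ge1$, we have $\mathcal L^{-1}=\sum_{n=0}^N(a_{n+1}-a_n)P_n$. In the absence of disorder we may therefore write
\[
u_x=w+\sum_{B\ni x}\zeta_B .
\]
Here the $\zeta_B$ are independent centered Gaussian variables, of variance $T2^{-n}(a_{n+1}-a_n)$ at level $n$. Let $\mathbf E_{N,w}$ be the corresponding expectation. The Gibbs measure is obtained by inserting the weight $\exp(\sum_xU_x(u_x)/T)$, and we regard it as a law for the $\zeta_B$.

Set $w_B=w+\sum_{A\supsetneq B}\zeta_A$. Given the $\zeta_A$ with $A\not\subseteq B$, the phases in $B$ follow the Gibbs measure of $B$ with boundary value $w_B$.

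We define
\[
V_n(w)=2^{-n/2}T\log\mathbf E_{n,w}\exp\Big(\frac1T\sum_{x\in\Lambda_n}U_x(u_x)\Big),\qquad F_n=V_n',
\]
together with
\[
\tau_n=2^{-n/2}(a_{n+1}-a_n),\quad \nu_n=\tfrac T22^{-n/2},\quad t_n=2^{-n/2}a_{n+1},\quad\theta_n=2\nu_nt_n .
\]
Integrating over $\zeta_{\Lambda_n}$ applies the heat semigroup to $e^{V/2\nu_n}$. By the Cole--Hopf transform, $V_n$ is the value at time $\tau_n$ of the solution of
\begin{equation}\label{eq:HJ}
\partial_tV=\tfrac12(V')^2+\nu_nV'' .
\end{equation}
The initial condition is $U$ if $n=0$. Otherwise it is $(V_{n-1}^{(1)}+V_{n-1}^{(2)})/\sqrt2$, where the superscripts refer to the two halves of $\Lambda_n$. We call this evolution \emph{step $n$}. The function $F=V'$ solves the Burgers equation
\begin{equation}\label{eq:Bu}
\partial_tF=FF'+\nu_nF''.
\end{equation}

\begin{lem}\label{lem:shift}
We have $\la u_{\Lambda_n}\ra_{n,w}=w+t_nF_n(w)$ and $F_n'\ge-1/t_n$. Moreover, if $z_n^2:=t_n^2(\bbE F_n^6)^{1/3}+\theta_n$, then
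\begin{equation}\label{eq:z}
\bbE\la\zeta_{\Lambda_n}^2\ra_{n,w}\le z_n^2,\qquad\bbE\la|u_{\Lambda_n}-w|^6\ra_{n,w}\le Cz_n^6 .
\end{equation}
\end{lem}

\begin{proof}
Tilting $\mathbf E_{n,w}$ by $e^{\lambda u_{\Lambda_n}}$ shifts every $u_x$ by $\lambda\theta_n$. Hence
\[
\log\la e^{\lambda(u_{\Lambda_n}-w)}\ra_{n,w}=\frac{\lambda^2\theta_n}2+\frac{V_n(w+\lambda\theta_n)-V_n(w)}{2\nu_n}.
\]
So $u_{\Lambda_n}-w$ has mean $t_nF_n$ and variance $\theta_n(1+t_nF_n')$, and this variance is non-negative. The same computation applies to $\zeta_{\Lambda_n}$, with $\tau_n\le t_n$ in place of $t_n$. Since $\bbE F_n'=0$, this gives the first bound in \eqref{eq:z}.

Now take $\lambda=\pm\theta_n^{-1/2}$, and let $\bar F_\pm$ be the average of $F_n$ between $w$ and $w\pm\sqrt{\theta_n}$. We get
\[
\big\la\exp\big(\pm(u_{\Lambda_n}-w-t_n\bar F_\pm)/\sqrt{\theta_n}\big)\big\ra_{n,w}=e^{1/2}.
\]
The second bound follows, because $\bbE\bar F_\pm^6\le\bbE F_n^6$.
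\end{proof}

In particular, \eqref{eq:Delta} reads $\Delta_n(w)=\bbE F_n(0)F_n(w)$.

\subsection{Flows}

We shall restart the iteration at arbitrary levels, so we need a slightly more general setting. A \emph{flow} is specified by numbers $\eps\in(0,\frac14]$, $g_1>0$ and $\nu_1,\nu_2,\ldots>0$, and by a stationary, almost surely bounded function $F_0$ with $[F_0]=0$. We put
\begin{equation}
g_n=2^{\eps(n-1)}g_1,\qquad s_n=\sum_{k=1}^ng_k,\qquad\tau_n=\big(2^{(1+\eps)/2}-1\big)\sqrt{g_n}.
\end{equation}
For $n\ge1$, $F_n$ is obtained by running \eqref{eq:Bu} for a time $\tau_n$ from $(F_{n-1}^{(1)}+F_{n-1}^{(2)})/\sqrt2$, the two copies being independent. We write $\Delta_n$ for the covariance of $F_n$, and $e_n=\Delta_n(0)$. The \emph{mesh} of the flow is
\[
\dd=\eps+g_1+\sum_{n\ge1}\nu_n\tau_n .
\]
Note that
\begin{equation}\label{eq:gs}
g_{n+1}=g_1+(2^\eps-1)s_n .
\end{equation}

The chain defines a flow with $g_n=2^{-n}a_n^2=J^{-2}2^{\eps n}$, and $\sum_n\theta_n\le C/J$. Given a flow and $k\ge1$, the sequence $(\sqrt{s_k}\,F_{k+n})_{n\ge0}$ is again a flow, which we call the \emph{flow restarted at $k$}. Its parameters are $g_{k+n}/s_k$ and $\sqrt{s_k}\,\nu_{k+n}$. The products $\nu_n\tau_n$ are unchanged, and level $n$ of the original flow corresponds to the time $s_n/s_k-1$.

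\begin{lem}\label{lem:basic}
Let $F(t)$ be the solution during step $n\ge1$ of a flow.
\begin{itemize}
\item[(a)] We have $\frac{d}{dt}[F^2]=-2\nu_n[(F')^2]$. In particular $d_n:=e_{n-1}-e_n\ge0$.
\item[(b)] For a universal $C_0\ge1$, we have $\bbE F(t)^6\le C_0\big(e_0^3+4^{-n}\bbE F_0^6\big)$.
\item[(c)] With $Q=[F(0)^2]$, we have $|\hat F(t,k)-\hat F(0,k)|\le\tau_n|k|Q+\nu_n\tau_nk^2Q^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
For smooth convex $\varphi$, we have $\frac d{dt}[\varphi(F)]=-\nu_n[\varphi''(F)(F')^2]\le0$. This gives (a), and shows that the one-point law of $F$ decreases in the convex order. That order is preserved by independent sums. So $F(t)$ is dominated by the normalized sum of $2^n$ independent copies of $F_0$, and (b) is Rosenthal's inequality. Item (c) follows from \eqref{eq:Bu} and (a).
\end{proof}

Items (a) and (c), and the monotonicity of the one-point law, also hold for step $0$ of the chain and for any choice of the durations $\tau_n$.

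\section{Comparison of the iteration with the functional renormalization group equation}

Fisher's equation for a covariance $\Delta(s,w)$ reads
\begin{equation}\label{eq:FRG}
\partial_s\Delta=-\tfrac12(D^2)'',\qquad D(s,w)=\Delta(s,0)-\Delta(s,w).
\end{equation}
The idea behind its derivation is the following. Adding two independent copies preserves the covariance and damps the higher cumulants. A short run of the Burgers equation changes the covariance at a rate given by the third cumulant, which is itself produced by the fourth moment. If $F$ is nearly Gaussian, these relations close. Shocks contribute an additional term, but it is controlled by the loss of energy $d_n$, which is summable.

For $w\in\bbT$, write $\nabla f=f(\cdot+w)-f$. With $V$ a primitive of $F$, set
\[
G(w)=\tfrac12\bbE(\nabla V)^2,\qquad M(w)=\tfrac12\bbE\big(\nabla V\,\nabla(F^2)\big),\qquad\Sigma_p(w)=\bbE(\nabla F)^p .
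\]
Since $\nabla V$ and $F$ are centered, the normalized sum of two copies has the same $G$, while $M$ is divided by $\sqrt2$. In this section, constants may depend on an upper bound for $\bbE F_0^6$.

\begin{lem}\label{lem:KH}
Let $\rho_n=d_n^{3/4}+(\nu_n\tau_nd_n)^{1/2}$. During step $n$, uniformly in $w$ and $t\le\tau_n$,
\begin{align}
G(t)&=G(0)+\int_0^tM+O(\nu_n\tau_n),\label{eq:KH1}\\
M(t)&=M(0)-\frac1{12}\int_0^t\Sigma_4+O(\rho_n).\label{eq:KH2}
\end{align}
\end{lem}

\begin{proof}
By stationarity we may average over $\bbT$ and integrate by parts. From \eqref{eq:HJ} we get $\partial_tG=M-\nu_n\Sigma_2$, which gives \eqref{eq:KH1}.

Next, $\partial_t(F^2)=\frac23(F^3)'+\nu_n(F^2)''-2\nu_n(F')^2$. Therefore
\[
\begin{aligned}
\partial_tM={}&\tfrac14\bbE\big(\nabla(F^2)\big)^2-\tfrac13\bbE\big(\nabla F\,\nabla(F^3)\big)\\
&+\nu_n\bbE\big(\nabla F'\,\nabla(F^2)\big)-\nu_n\bbE\big(\nabla V\,\nabla((F')^2)\big).
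\end{aligned}
\]
The first line equals $-\Sigma_4/12$, by the identity
\[
\tfrac14(a^2-b^2)^2-\tfrac13(a-b)(a^3-b^3)=-\tfrac1{12}(a-b)^4 .
\]
We have $2\nu_n\int_0^{\tau_n}\bbE(F')^2=d_n$. By the Cauchy--Schwarz inequality, the time integral of the third term is thus $O((\nu_n\tau_nd_n)^{1/2})$.

For the last term, let $Q$ and $\tilde Q$ be the values of $[F^2]$ at the beginning and at the end of the step. Then $|\nabla V|\le2\pi Q^{1/2}$ throughout the step. The time integral is therefore at most
\[
C\,\bbE\big(Q^{1/2}(Q-\tilde Q)\big)\le C\,\bbE\big(Q^{3/4}(Q-\tilde Q)^{3/4}\big)\le C(\bbE Q^3)^{1/4}d_n^{3/4}.\qedhere
\]
\end{proof}

By a \emph{solution} of \eqref{eq:FRG} we mean a pair $(e,\Delta)$, defined for $s\ge0$, with the following properties.
\begin{itemize}
\item The function $e$ is finite, non-increasing and right-continuous.
\item $\Delta(s,w)=\sum_{k\ne0}c_k(s)\cos kw$, where the $c_k=c_{-k}\ge0$ are continuous.
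\item $\Delta(s,0)\le e(s)$ for all $s$, with equality for almost every $s$.
\item With $D=e-\Delta$ and $G=\sum_{k\ne0}c_kk^{-2}(1-\cos kw)$,
\begin{equation}\label{eq:weak}
G(s,w)=G(0,w)-\frac12\int_0^sD(r,w)^2\,dr .
\end{equation}
\end{itemize}
Since $G''=\Delta$, this implies \eqref{eq:FRG} in the sense of distributions. We say that $s>0$ is \emph{regular} if $e$ is continuous at $s$ and $e(s)=\Delta(s,0)$.

\begin{lem}\label{lem:lim}
Consider a sequence of flows with $\bbE F_0^6$ bounded and $\dd\to0$. Along a subsequence, there is a solution such that
\[
c_k(0)=\lim\bbE|\hat F_0(k)|^2,\qquad e(0)\le\lim e_0,
\]
and such that $\Delta_n\to\Delta(s,\cdot)$ uniformly whenever $s_n$ tends to a regular time $s$.
\end{lem}

\begin{proof}
\emph{Summation of the steps.} We work in a range $s_n\le S$, with $S$ arbitrary. There $\max\tau_n\to0$, by \eqref{eq:gs}. Let $G_n$ be the function $G$ of $F_n$, and let $\Sigma_{4,k}(t)$ be $\Sigma_4$ at time $t$ of step $k$. Iterating Lemma~\ref{lem:KH}, with the factor $2^{-1/2}$ acting on $M$ between consecutive steps, gives
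\[
\begin{aligned}
G_n-G_0={}&-\frac1{12}\sum_{k=1}^n\int_0^{\tau_k}\Sigma_{4,k}(t)\Big(\tau_k-t+\sum_{l=k+1}^n2^{-\frac{l-k}2}\tau_l\Big)dt\\
&+O\Big(\tau_1+\sum_{k=1}^n(\tau_k\rho_k+\nu_k\tau_k)\Big).
\end{aligned}
\]
We have $\sum d_k\le e_0$ and $\sum\tau_k^2\le CS$. By H\"older's inequality,
\[
\sum\tau_k\rho_k\le\Big(\sum\tau_k^4\Big)^{1/4}e_0^{3/4}+\tau_n(\dd\,e_0)^{1/2}\longrightarrow0 .
\]
Extending the sum over $l$ to infinity costs $O(\tau_n^2)$. After this extension, the total weight of step $k$ is
\[
\frac{\tau_k^2}2\,\frac{1+2^{(\eps-1)/2}}{1-2^{(\eps-1)/2}}=\frac{g_k}2\,(1+O(\eps)).
\]
Hence, uniformly in $w$ and $n$,
\begin{equation}\label{eq:sum}
G_n=G_0-\frac1{24}\sum_{k=1}^ng_k\bar\Sigma_{4,k}+o(1),
\end{equation}
where $\bar\Sigma_{4,k}$ is a weighted average of $\Sigma_{4,k}(t)$ over $t\in[0,\tau_k]$.

\emph{Compactness.} The $G_n$ are equi-Lipschitz in $w$. By \eqref{eq:sum} they are asymptotically Lipschitz in $s_n$. Along a subsequence they therefore converge locally uniformly, and $\bbE|\hat F_n(k)|^2\to c_k(s)$ when $s_n\to s$. By Helly's theorem, we may also assume that $e_n\to e(s)$ at the continuity points of a non-increasing function $e$. By Lemma~\ref{lem:basic}, both limits are the same at all intermediate times of step $n$. Fatou's lemma gives $\sum_kc_k(s)\le e(s)$.

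\emph{No energy escapes to high frequencies.} Since $0\le G_n$ and $G_0(w)\le e_0w^2/2$, equation \eqref{eq:sum} gives
\[
\frac1{24}\sum_{k\le n}g_k\bar\Sigma_{4,k}(w)\le\frac{e_0w^2}2+o(1).
\]
We average this over $w\in[0,\lambda]$ and use $\Sigma_4\ge\Sigma_2^2$. At a continuity point of $e$, the average of $\Sigma_2$ over $[0,\lambda]$ converges to
\[
2\Big(e-\sum_kc_k\frac{\sin k\lambda}{k\lambda}\Big)\ge2\Big(e-\sum_kc_k\Big).
\]
By the inequalities of Jensen and Fatou, $\int_0^S(e-\sum_kc_k)^2ds\le C\lambda^2$. As $\lambda$ is arbitrary, almost every $s$ is regular.

\emph{Gaussian closure.} Let $s$ be regular and $s_n\to s$. At any time $t$ of step $n$, the sequence $(\bbE|\hat F(t,k)|^2)_k$ converges termwise to $(c_k(s))_k$, and its sum converges to $\sum_kc_k(s)$. So it converges in $\ell^1$. This gives the uniform convergence of the covariance. Together with Lemma~\ref{lem:basic}(c), it also gives $\bbE(F(t)-F(0))^2\to0$. Sixth moments are bounded, so the same is true in $L^4$.

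Thus step $n$ changes the fourth cumulant of $\nabla F$ by $o(1)$. For fixed $j$, the same applies to steps $n-1,\dots,n-j$. This cumulant is bounded, and it is halved by each summation of two copies. Letting $j\to\infty$, we see that it tends to $0$. Therefore
\[
\bar\Sigma_{4,n}(w)\to3\,(2D(s,w))^2 .
\]
Dominated convergence in \eqref{eq:sum} yields \eqref{eq:weak}.
\end{proof}

\section{Long time behaviour of the functional renormalization group equation}

We do not need uniqueness for \eqref{eq:FRG}. We show directly that every solution with $c_1(0)>0$ is attracted by $\Delta_\star/s$. Testing the equation against $\cos w$ gives
\begin{equation}\label{eq:c1}
\dot c_1=\tfrac12[D^2\cos w]=-e\,c_1+\tfrac12\sum_kc_kc_{1-k}\ge-e\,c_1 ,
\end{equation}
where $c_0=0$. In particular $c_1$ stays positive. Moreover,
\begin{equation}\label{eq:pos}
D(s,w)\ge2c_1(s)(1-\cos w).
\end{equation}

\begin{lem}\label{lem:AB}
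If $c_1(0)>0$, then $\Delta''\le\frac1{3s}$ for all $s>0$, in the sense of distributions. Furthermore, every $s>0$ is regular.
\end{lem}

\begin{proof}
\emph{Regularization.} Fix $S$, and let $\psi(r)=\frac12r_+^2$. Then $\partial_s\Delta=-(\psi(e-\Delta))''$. Choose smooth functions $\psi_j\to\psi$, locally uniformly, with $\inf\psi_j'>0$ and $\psi_j=\psi$ on $[1/j,\infty)$. Choose also smooth, uniformly bounded functions $e^j\ge e$ which converge to $e$ in $L^1(0,S)$. The equation
\begin{equation}\label{eq:reg}
\partial_sv=-\big(\psi_j(e^j(s)-v)\big)''
\end{equation}
is uniformly parabolic. For smooth initial data it has a smooth solution \cite{LSU}. It commutes with translations, and it preserves order, constants and mean values.

Let $v_j$ be the solution started from a mollification of $\Delta(0,\cdot)$, chosen so that these initial data converge uniformly to $\Delta(0,\cdot)$. Since $\psi$ is non-decreasing,
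\[
\begin{aligned}
\frac12\frac d{ds}\|v_j-\Delta\|_{H^{-1}}^2&=\big[(v_j-\Delta)\big(\psi_j(e^j-v_j)-\psi(e-\Delta)\big)\big]\\
&\le C|e^j-e|+o(1).
\end{aligned}
\]
So $v_j\to\Delta$ in $H^{-1}$, uniformly on $[0,S]$.

Fix $\delta>0$ and a smooth $f$ with $\Delta(0,\cdot)-3\delta\le f\le\Delta(0,\cdot)-2\delta$. Let $\tilde v_j$ solve \eqref{eq:reg} from $f$. By uniform continuity of $\Delta(0,\cdot)$ and by comparison, there is $\lambda\in(0,1)$ such that, for large $j$,
\begin{equation}\label{eq:comp}
\tilde v_j(s,w)\le v_j(s,w+y)\qquad\text{for all }|y|\le\lambda .
\end{equation}

\emph{The one-sided bound.} Put $\tilde D=e^j-\tilde v_j$, which is initially at least $2\delta$. As long as $\tilde D\ge1/j$, we have $\partial_s\tilde D=\dot e^j+\frac12(\tilde D^2)''$. The function $p=\tilde D''$ then satisfies
\[
\partial_sp=\tilde Dp''+4\tilde D'p'+3p^2 .
\]
The maximum principle gives
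\begin{equation}\label{eq:AB}
\tilde v_j''\le\min\Big(\max f'',\frac1{3s}\Big).
\end{equation}
In particular $\tilde v_j$ is Lipschitz in $w$, with a constant independent of $j$.

For each $w$, choose $|y|\le\lambda$ such that $w+y$ is at distance at least $\lambda$ from $0$ in $\bbT$. Average \eqref{eq:comp} against a narrow smooth kernel around $w$, and use the Lipschitz bound, the convergence of $v_j$, and \eqref{eq:pos}. For large $j$ this gives
\[
\tilde D\ge\big(1-\cos(\lambda/2)\big)\min_{[0,S]}c_1>1/j .
\]
By continuity in $s$, the condition $\tilde D\ge1/j$ therefore never fails, and \eqref{eq:AB} holds on $[0,S]$.

We have $\tilde v_j\le v_j$, and their means differ by at most $3\delta$. Letting $j\to\infty$ and then $\delta\to0$ gives $\Delta''\le1/(3s)$.

\emph{Regularity.} The functions $\Delta(s,\cdot)$ are now equi-Lipschitz, locally in $s>0$, and their Fourier coefficients are continuous in $s$. So $\Delta(s,0)$ is continuous for $s>0$. The monotone function $e$ equals it almost everywhere, hence everywhere.
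\end{proof}

\begin{lem}\label{lem:att}
For all $\gamma,\eta\in(0,1)$ there is $S$ such that every solution with $c_1(0)\ge\gamma$ and $e(0)\le1/\gamma$ satisfies $\|s\Delta(s,\cdot)-\Delta_\star\|_\infty\le\eta$ for $s\ge S$.
\end{lem}

\begin{proof}
Write $w=\pi+x$ with $|x|\le\pi$, and set
\[
P=\frac{\pi^2-x^2}6,\qquad Z=P-sD,\qquad q=\frac{\pi^2}6-\frac{x^2}2 .
\]
By Lemma~\ref{lem:AB}, $Z$ is even, concave in $x$, and zero at $\pm\pi$. So $0\le Z\le Z_0\le2[Z]$, where $Z_0$ is its value at $x=0$. Since $[\Delta]=0$,
\begin{equation}\label{eq:Z}
se=\frac{\pi^2}9-[Z],\qquad s\Delta-\Delta_\star=Z-[Z].
\end{equation}
It is therefore enough to show that $[Z]\to0$, uniformly over the solutions considered.

\emph{The first harmonic.} Let $y=sc_1=\frac13-[Z\cos x]$. We have $[Z\cos x]\le Z_0/\pi\le2[Z]/\pi$. By \eqref{eq:c1} and \eqref{eq:Z},
\[
\frac{d\log y}{d\log s}\ge1-\frac{\pi^2}9+\frac\pi2\Big(\frac13-y\Big).
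\]
The right-hand side exceeds $0.03$ when $y\le\frac14$. Also, $y\ge\gamma\exp(-1/\gamma)$ at $s=1$. So $y\ge\frac14$ for all $s\ge S_1$, where $S_1$ depends only on $\gamma$. By \eqref{eq:pos} at $w=\pi$, we then have $Z_0\le\frac{\pi^2}6-1$.

\emph{A Lyapunov function.} Since $\sum_{k\ne0}k^{-2}\cos kw=-q$, we have $[G]=[Dq]$. Let
\[
Y=[Zq]=[Pq]-s[G].
\]
The functions $Z$ and $q$ decrease in $|x|$, and $[q]=0$. Hence $0\le Y\le\frac{\pi^2}6[Z]$.

By \eqref{eq:weak}, $\frac d{ds}[G]=-\frac12[D^2]$. Using $[Pq]=\frac12[P^2]=\frac{\pi^4}{135}$ and $q-P=-x^2/3$, we find
\[
\frac{dY}{d\log s}=-[(P-Z)q]+\tfrac12[(P-Z)^2]=-\tfrac13[Zx^2]+\tfrac12[Z^2].
\]
By concavity, $Z/(\pi-|x|)$ is non-decreasing in $|x|$. Chebyshev's correlation inequality for the weight $\pi-|x|$ then gives $[Zx^2]\ge\frac{\pi^2}6[Z]$. Thus, for $s\ge S_1$,
\[
\frac{dY}{d\log s}\le-\Big(\frac{\pi^2}{18}-\frac{Z_0}2\Big)[Z]\le-\frac{[Z]}5\le-\frac Y{10}.
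\]
Since $Y\le2$, it follows that
\[
\int_s^\infty[Z(r)]\,\frac{dr}r\le5Y(s)\le10\,(S_1/s)^{1/10}.
\]
Finally, $e$ is non-increasing, so \eqref{eq:Z} gives $[Z(r)]\ge[Z(s)]-2(r/s-1)$ for $r\ge s$. The last integral is therefore at least $c[Z(s)]^2$ for a universal $c>0$, which concludes the proof.
\end{proof}

Combining the last three lemmas gives the statement that we shall iterate.

\begin{cor}\label{cor:win}
For all $\gamma,\eta\in(0,1)$ there is $S=S(\gamma,\eta)\ge1$ with the following property. For all $S'$ and $K$ there is $\dd_0>0$ such that every flow with
\[
\bbE|\hat F_0(1)|^2\ge\gamma,\qquad e_0\le1/\gamma,\qquad\bbE F_0^6\le K,\qquad\dd\le\dd_0
\]
satisfies $\|(s_n+\sigma)\Delta_n-\Delta_\star\|_\infty\le\eta$ whenever $S\le s_n\le S'$ and $\sigma\in\{0,1\}$.
\end{cor}

\begin{proof}
Take $S$ from Lemma~\ref{lem:att} for $\eta/2$, and increase it so that $\pi^2/(9S)\le\eta/4$. If no $\dd_0$ were suitable, there would be a sequence of counterexamples with $\dd\to0$ and $s_n\to s\in[S,S']$. By Lemmas~\ref{lem:lim} and~\ref{lem:AB}, $\Delta_n\to\Delta(s,\cdot)$ uniformly along a subsequence. By \eqref{eq:Z}, $\|\Delta(s,\cdot)\|_\infty\le\pi^2/(9s)$. Together with Lemma~\ref{lem:att}, this is a contradiction.
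\end{proof}

\section{Iteration over all scales}

From now on, constants depend at most on the law of $U$.

\subsection{Proof of Theorem \ref{th:2}}

\begin{lem}\label{lem:ind}
There exist $\eps_0,J_0,S_0$ and $K$ such that, for $\eps\le\eps_0$, $J\ge J_0$ and $T\le1$, the chain satisfies
\begin{equation}\label{eq:ind}
\|s_n\Delta_n-\Delta_\star\|_\infty\le\tfrac1{10}\quad\text{and}\quad s_n^3\,\bbE F_n^6\le K\qquad\text{whenever }s_n\ge S_0 .
\end{equation}
\end{lem}

\begin{proof}
Choose $\gamma\le\frac15$ with $\bbE|\hat U(1)|^2\ge2\gamma$ and $\bbE[(U')^2]\le1/\gamma$. Let $S_0=S(\gamma,\frac1{10})$ and $S'=(S_0+2)^2$, and set
\[
K=2C_0S'^3\,\bbE[(U')^6]+16C_0(S_0+2)^3 .
\]
Step $0$ has duration $\tau_0\le2/J$. By Lemma~\ref{lem:basic}, for large $J$ and small $\eps$ the flow of the chain satisfies the hypotheses of Corollary~\ref{cor:win}. Together with Lemma~\ref{lem:basic}(b), this gives \eqref{eq:ind} for $S_0\le s_n\le S'$.

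For $s_n>S'$ we argue by induction on $n$. By \eqref{eq:gs}, the ratio $s_{k+1}/s_k$ is as close to $1$ as we wish when $s_k\ge1$, provided that $\eps_0$ and $1/J_0$ are small. So there is $k<n$ with
\[
S_0+1\le s_n/s_k\le S_0+2,
\]
and $n-k$ is as large as we wish. Since $s_k\ge S_0$, \eqref{eq:ind} holds at $k$.

Consider the flow restarted at $k$. Its first Fourier coefficient has second moment at least $\frac13-\frac1{10}>\frac15$. Its initial energy is at most $2$, its sixth moment is at most $K$, and its mesh is at most $C(\eps+1/J)$. Corollary~\ref{cor:win} with $\sigma=1$ gives the first bound in \eqref{eq:ind}. Lemma~\ref{lem:basic}(b) gives
\[
s_n^3\,\bbE F_n^6\le C_0(S_0+2)^3\big(8+4^{k-n}K\big)\le K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\eta\in(0,1)$ and $S=S(\frac15,\eta)$. Fix $J\ge J_0$. As $k\to\infty$, the mesh of the flow restarted at $k$ tends to $\eps+2^\eps-1$, uniformly in $T$. By Lemma~\ref{lem:ind}, this flow satisfies the other hypotheses of Corollary~\ref{cor:win}.

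Suppose that $\eps$ is below a threshold depending only on $\eta$ and $K$. For every large $N$ we can then choose $k$ with $S+1\le s_N/s_k\le S+2$. The corollary gives $\|s_N\Delta_N-\Delta_\star\|_\infty\le\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:3}}

We use the following theorem of Horn \cite{Ho}. Let $\mathcal A_0\subset\mathcal A_1\subset\mathcal A_2$ be non-empty convex subsets of a Banach space, with $\mathcal A_0$ and $\mathcal A_2$ compact and $\mathcal A_1$ relatively open in $\mathcal A_2$. Let $\mathcal R:\mathcal A_2\to\mathcal A_2$ be continuous. If, for some $m\ge1$, we have $\mathcal R^n\mathcal A_1\subset\mathcal A_0$ for all $m\le n\le2m-1$, then $\mathcal R$ has a fixed point in $\mathcal A_0$.

We also use three standard properties of the entropy solution of $\partial_tf=ff'$ \cite{Da}. It is the vanishing viscosity limit, it depends continuously on the initial condition in $L^1$, and it satisfies $f'\ge-1/t$.

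\begin{proof}[Proof of Theorem \ref{th:3}]
Let $\mathcal A_2$ be the set of stationary laws on $\mathcal K$, with the weak topology. It is convex and compact. It embeds affinely in a Hilbert space, through the integrals of countably many continuous functions. The map $\mathcal R_\eps$ is continuous from $\mathcal A_2$ to itself.

Fix $\eta\le\frac1{20}$. Let $S=S(\frac15,\eta)$, $S'=2(S+1)^2$ and $K'=16C_0S'^3$. Define $\mathcal A_0$ by the conditions
\[
\|b_\eps^{-1}\Delta_\mu-\Delta_\star\|_\infty\le\eta,\qquad\int[f^6]\,\mu(df)\le K'b_\eps^3 .
\]
Define $\mathcal A_1$ by the corresponding strict inequalities, with $2\eta$ and $2K'$. Both sets are convex, $\mathcal A_0$ is closed and $\mathcal A_1$ is open. The set $\mathcal A_0$ contains the law of a uniform translate of the sawtooth function $\sqrt{b_\eps/3}\,(\pi-w)$, $w\in(0,2\pi)$.

Let $f$ have law $\mu\in\mathcal A_1$. Consider the flow with $F_0=f/\sqrt{b_\eps}$ and $g_1=2^\eps-1$. For this flow,
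\[
s_n+1=2^{\eps n},\qquad\tau_n^2=b_\eps(s_n+1).
\]
When the viscosities tend to $0$, the law of $\tau_nF_n$ converges to $\mathcal R_\eps^n\mu$.

Let $m$ be the smallest integer with $2^{\eps m}\ge S+1$. For $m\le n\le2m-1$ we have $S\le s_n\le S'-1$. If $\eps$ is small, Corollary~\ref{cor:win} with $\sigma=1$ and Lemma~\ref{lem:basic}(b) show that $\mathcal R_\eps^n\mu\in\mathcal A_0$ for all these $n$. Horn's theorem applies. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{From the force correlator to the spins}

In this section we prove Theorem~\ref{th:1}, decreasing $\eps_0$ and increasing $J_0$ if necessary. The words ``for large $n$'' mean for $n\ge n_0(\eps,J)$. The symbol $o(1)$ stands for a quantity bounded by a function of $\eps$ alone, which tends to $0$ with $\eps$. We set
\[
A=\frac{\pi^2}9\,\eps\log2 .
\]

\subsection{The variance of the phase}

For a block $B$ with halves $B^{(1)}$ and $B^{(2)}$, let $\xi_B=\frac12(u_{B^{(1)}}-u_{B^{(2)}})$. The quantity $v_n=\bbE\la\xi_B^2\ra_{N,w}$ depends only on $N$ and on the level $n$ of $B$.

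\begin{lem}\label{lem:v}
For each $n$, $v_n$ is bounded uniformly in $N$ and $T$. For large $n$, we have $v_n=A(1+o(1))$, uniformly in $N\ge n$ and $T$.
\end{lem}

\begin{proof}
Let $\Psi=2^{-N/2}\bbE V_N(w)$. By \eqref{eq:HJ},
\[
\Psi=\bbE U(0)+\frac12\sum_{k=0}^N2^{-k}(a_{k+1}-a_k)\,\bar e_k,
\]
where $\bar e_k$ is the time average of $\bbE F^2$ during step $k$. We have $e_k\le\bar e_k\le e_{k-1}$, with $e_{-1}=\bbE[(U')^2]$.

Replace the single number $a_n$ by $(1+b)a_n$, with $|b|\le\frac14$, and let $\Psi_b$ be the new value of $\Psi$. The sequence $(a_k)$ is still increasing, so the formula above still applies. Steps $0,\dots,n-2$ are unchanged, and in all later steps the energy is at most $e_{n-2}$. Hence
\[
\Psi_b-\Psi\le\tfrac12\,2^{-n}a_ne_{n-2}\,(b+Cr_n),\qquad r_n:=\sum_{k\ge n-1}2^{-\frac{k-n}4}\Big(1-\frac{e_k}{e_{n-2}}\Big).
\]
On the other hand, the terms of the Hamiltonian which contain $\kappa_n$ are $\frac12\kappa_n2^n\sum_B\xi_B^2$, the sum being over level $n$. Jensen's inequality gives
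\[
\Psi_b-\Psi\ge\frac{\kappa_n}2\,\frac b{1+b}\,v_n-\frac T2\,2^{-n}\log(1+b).
\]
Combining the two bounds,
\begin{equation}\label{eq:vb}
\frac b{1+b}\,v_n\le g_ne_{n-2}(b+Cr_n)+T2^{-n}a_n\log(1+b).
\end{equation}
The choice $b=\frac14$ proves the first claim.

For large $n$, Theorem~\ref{th:2} and \eqref{eq:gs} give $r_n=o(1)$ and $g_ne_{n-2}=A(1+o(1))$. Also, $2^{-n}a_n\to0$ as $n\to\infty$. The second claim follows from \eqref{eq:vb} with $b=\pm(\sqrt{r_n}+\eps)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:th1b}]
We have $u_x=u_{\Lambda_N}+\sum_{B\ni x}\pm\xi_B$, where $B$ runs over the blocks of positive level. Exchanging the two halves of a block preserves the averaged law, so distinct $\xi_B$ are orthogonal. If $\ell(x,y)=2^d$, then
\[
\bbE\la(u_x-u_y)^2\ra_{N,w}=4v_d+2\sum_{n<d}v_n .
\]
Lemma~\ref{lem:v} concludes the proof.
\end{proof}

\subsection{The spin correlation}

The variance alone gives no lower bound on $\bbE\la\cos(u_x-u_y)\ra$, because cancellations may occur. We must show that the magnetization of a block is concentrated \emph{relative to its mean}, although this mean tends to zero. The obstacle is that the boundary value $w_B$ depends on the disorder inside $B$. We shall see that this dependence can multiply a variance by at most $2^{(1+\eps)/2}$ per level, whereas averaging over the two halves divides it by $2$.

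An \emph{observable} of level $k$ and charge $q\in\{0,1\}$ is a complex function $\chi$ on $\bbT$, determined by the disorder in $\Lambda_k$, with the following covariance property: replacing every $U_x$ by $U_x(\cdot+y)$ turns $\chi$ into $e^{-iqy}\chi(\cdot+y)$. Then $\bbE\chi(w)$ is a multiple of $e^{iqw}$, and $\|\chi\|^2:=\bbE|\chi(w)|^2$ does not depend on $w$. Let $\chi_B$ be the copy of $\chi$ in the block $B$. For $n\ge k$, we set
\[
\mathcal T_{k,n}\chi(w)=2^{k-n}\sum_{B\subset\Lambda_n\text{ of level }k}\la\chi_B(w_B)\ra_{n,w}.
\]
This is an observable of level $n$ with the same charge, and $\mathcal T_{k,n}=\mathcal T_{n-1,n}\cdots\mathcal T_{k,k+1}$. Moreover,
\[
\mathcal T_{n-1,n}\chi=\mathcal S_n\Big(\frac{\chi^{(1)}+\chi^{(2)}}2\Big),\qquad\text{where }\ \mathcal S_n\phi(w):=\la\phi(w+\zeta_{\Lambda_n})\ra_{n,w}.
\]

\begin{lem}\label{lem:T}
Let $\varrho=2^{(\eps-1)/4}\le0.88$.
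\begin{itemize}
\item[(a)] For $n\ge1$, we have $\|\mathcal S_n\phi\|^2\le2^{(1+\eps)/2}\|\phi\|^2$.
\item[(b)] If $\bbE\chi=0$, then $\|\mathcal T_{n-1,n}\chi\|\le\varrho\|\chi\|$.
\item[(c)] For every observable, $\|\mathcal T_{k,n}\chi\|\le C\|\chi\|$.
\end{itemize}
\end{lem}

\begin{proof}
By the Cole--Hopf formula, $\mathcal S_n\phi$ is obtained by solving $\partial_t\phi=F\phi'+\nu_n\phi''$ during step $n$. So
\[
\frac d{dt}[|\phi|^2]\le-[F'|\phi|^2].
\]
By Lemma~\ref{lem:shift}, at the beginning of the step we have $F'\ge-\sqrt2/t_{n-1}=-1/(t_n-\tau_n)$. The maximum principle then gives $F'\ge-1/(t+t_n-\tau_n)$ at time $t$. Thus $[|\phi|^2]$ is multiplied by at most $t_n/(t_n-\tau_n)=2^{(1+\eps)/2}$. This proves (a), and (b) follows by independence of the two halves.

For (c), write $\chi=\mu_ke^{iqw}+f_k$, and recursively $\mathcal T_{l-1,l}f_{l-1}=\mu_le^{iqw}+f_l$, with $\bbE f_l=0$. By (b), both $|\mu_l|$ and $\|f_l\|$ are at most $\varrho^{l-k}\|\chi\|$. Since
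\[
\mathcal T_{k,n}\chi=f_n+\sum_{l=k}^n\mu_l\,\mathcal T_{l,n}(e^{iq\cdot})
\]
and $|\mathcal T_{l,n}(e^{iq\cdot})|\le1$, the claim follows.
\end{proof}

Recall the numbers $z_n$ of Lemma~\ref{lem:shift}, and note that $t_n^2=2g_{n+1}$. We bound $\bbE F_n^6$ by Lemma~\ref{lem:ind} when $s_n\ge S_0$, and by Lemma~\ref{lem:basic}(b) otherwise. With \eqref{eq:gs}, this gives
\begin{equation}\label{eq:zs}
z_n\le10^{-3}\ \text{ for all }n,\qquad z_n\le C\sqrt\eps\ \text{ for large }n .
\end{equation}

The magnetization is the observable of charge $1$ defined by
\[
\chi_n(w)=2^{-n}\sum_{x\in\Lambda_n}\la e^{iu_x}\ra_{n,w}=m_ne^{iw}+f_n(w),\qquad\bbE f_n=0 .
\]
It satisfies $\chi_n=\mathcal T_{k,n}\chi_k$.

\begin{lem}\label{lem:m}
For large $n$, we have $\|f_n\|\le C\sqrt\eps\,|m_n|$ and $\log|m_n|^2=-nA(1+o(1))$.
\end{lem}

\begin{proof}
\emph{Concentration.} We set $m_{-1}=1$ and $f_{-1}=0$. By \eqref{eq:z} and Lemma~\ref{lem:T}(b),
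\[
\big(|m_n-m_{n-1}|^2+\|f_n\|^2\big)^{1/2}=\|\chi_n-m_{n-1}e^{i\cdot}\|\le z_n|m_{n-1}|+\varrho\|f_{n-1}\| .
\]
Let $\beta_n=\|f_n\|/|m_n|$. By \eqref{eq:zs} and induction on $n$,
\begin{equation}\label{eq:beta}
\Big|\frac{m_n}{m_{n-1}}-1\Big|\le0.02,\qquad\beta_n\le0.02,\qquad\beta_n\le0.9\,\beta_{n-1}+2z_n .
\end{equation}
This proves the first claim.

\emph{Decay.} Let $j=\lceil\eps^{-3/4}\rceil$, let $k$ be large, and let $n=k+j$. By the first claim and \eqref{eq:z},
\[
\big\|\chi_k-m_k\la e^{iu_{\Lambda_k}}\ra_{k,\cdot}\big\|\le C\sqrt\eps\,|m_k| .
\]
We apply $\mathcal T_{k,n}$ to this difference, use Lemma~\ref{lem:T}(c), and take the expectation at $w=0$. With $B$ a uniformly chosen block of level $k$ in $\Lambda_n$, we obtain
\[
\frac{m_n}{m_k}=\bbE\la e^{iu_B}\ra_{n,0}+O(\sqrt\eps)=\bbE\la e^{iX}\ra_{n,0}+O(\sqrt\eps),\qquad X:=u_B-u_{\Lambda_n}.
\]
Here the expectation includes the choice of $B$, and the second equality uses \eqref{eq:z}.

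We have $X=\sum_{l=k+1}^n\pm\xi_{B_l}$, where $B_l$ is the block of level $l$ which contains $B$. Given the disorder and $u$, the signs are independent and symmetric. Read from $l=n$ downwards, the sum is a martingale. So $X$ is centered and, by Lemma~\ref{lem:v}, its variance is $jA(1+o(1))$.

The two halves of $B_l$ have the same boundary value, say $w'$. Hence
\[
2|\xi_{B_l}|\le\big|u_{B_l^{(1)}}-w'\big|+\big|u_{B_l^{(2)}}-w'\big| .
\]
The observable $\la|u_{\Lambda_{l-1}}-w|^3\ra_{l-1,w}$ has charge $0$, and its norm is at most $Cz_{l-1}^3$ by \eqref{eq:z}. Lemma~\ref{lem:T}(c) therefore gives $\bbE\la|\xi_{B_l}|^3\ra\le C\eps^{3/2}$. By Burkholder's inequality,
\[
\bbE\la|X|^3\ra\le C(j\eps)^{3/2}\le C\eps^{3/8}.
\]
Since $jA$ is of order $\eps^{1/4}$, a Taylor expansion of $e^{iX}$ yields
\[
\log\Big|\frac{m_{k+j}}{m_k}\Big|=-\frac{jA}2\,(1+o(1)).
\]
We sum this over consecutive windows of length $j$. The number of remaining levels is bounded, and they are controlled by \eqref{eq:beta}.
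\end{proof}

\begin{proof}[Proof of \eqref{eq:th1a}]
Let $\ell(x,y)=2^d$ with $d$ large. By symmetry, we may average over all pairs $(x,y)$ which lie in the first and second halves of a same block of level $d$. Given their common boundary value, these halves are independent. Therefore
\[
\bbE\la e^{i(u_x-u_y)}\ra_{N,w}=\bbE\,\mathcal T_{d,N}\mathcal S_d\phi(w),\qquad\phi:=\chi_{d-1}^{(1)}\,\overline{\chi_{d-1}^{(2)}} .
\]
The observable $\phi$ has charge $0$ and mean $|m_{d-1}|^2$. By independence and Lemma~\ref{lem:m},
\[
\big\|\phi-|m_{d-1}|^2\big\|^2=\big(|m_{d-1}|^2+\|f_{d-1}\|^2\big)^2-|m_{d-1}|^4\le C\eps\,|m_{d-1}|^4 .
\]
The operator $\mathcal T_{d,N}\mathcal S_d$ preserves constants, and it is bounded by Lemma~\ref{lem:T}. Uniformly in $N$, $w$ and $T$, we thus have
\[
\bbE\la\cos(u_x-u_y)\ra_{N,w}=|m_{d-1}|^2\big(1+O(\sqrt\eps)\big).
\]
Since $dA=\frac{\pi^2}9\eps\log\ell(x,y)$, Lemma~\ref{lem:m} completes the proof of Theorem~\ref{th:1}.
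\end{proof}

\end{document}
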